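# The prediction horizon of the unseen under scale-mixture populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many times larger than an observed sample of size $n$ can a future sample be, if the number $U$ of new species in it is to remain predictable? With no assumption on the population, the admissible ratio $\lambda$ is of order $\log n$. Under a nearly exact power law, Favaro and Naulet showed that it is exponential in a power of $n$. We determine the answer for a broad range of non-parametric models between these extremes, in which the abundances follow an arbitrary scale mixture of kernels with prescribed smoothness. An explicit logarithmic integral defines a horizon $\Lambda$, and we show that: i) a minimum-distance estimator with no tuning parameter is consistent in relative error whenever $\lambda=o(\Lambda(k))$, where $k$ is the expected number of observed species; ii) this range is the best possible, even for populations confined between two power laws; iii) over such populations the estimator attains the minimax risk for every $\lambda$, up to constants in the exponent. The horizon is $(\log k)^2$ for completely monotone abundances and for gamma mixtures, and $(\log k)^{3/4}\exp\{(2\sigma/\pi)\sqrt{\log k}\}$ for lognormal mixtures. It exceeds the order $\log k$ exactly when the smoothness satisfies the Denjoy–Carleman condition of quasi-analyticity.

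**MSC:** Primary 62G05; secondary 62C20.

**Keywords:** complete monotonicity, minimax estimation, outer function, power-law data, quasi-analyticity, scale mixture, unseen-species problem.

## 1. Introduction

The prediction of how many new species further sampling will reveal goes back to Fisher, Corbet and Williams (1943), Good and Toulmin (1956) and Efron and Thisted (1976). Today it is used in planning sequencing experiments (Daley and Smith, 2013). Let $X_1,X_2,\dots$ be independent draws from an unknown discrete distribution $p=(p_i)$, and let $K_n$ be the number of distinct values among the first $n$. From $X_1,\dots,X_n$ one wants to estimate
$$U_{n,m}=K_{n+m}-K_n,\qquad m=\lambda n .$$
The *horizon* of a model is the order of $\lambda$ at which consistent estimation stops being possible.

The horizon is known at two extremes. If $p$ is unrestricted and the error is normalized by $m$, Orlitsky, Suresh and Wu (2016) proved that the minimax squared error is $n^{-\Theta(1/\lambda)}$, so the horizon is $\log n$; see also Valiant and Valiant (2016). For fixed $\lambda$, Polyanskiy and Wu (2019) identified the exponent, and Eriksson (2026) improved the logarithmic factors. At the other extreme, Favaro and Naulet (2023) assumed that
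$$\bar F_p(x)=\#\{i:p_i>x\}$$
equals $Lx^{-\alpha}$ up to an error of order $\sqrt{x^{-\alpha}\log(e/x)}$. Then $\log\lambda$ can reach $n^{\alpha/2}$, up to logarithmic factors, but the unobserved part of the population is described by two parameters. They asked how far regular variation can be weakened. They also conjectured that bounding $\bar F_p$ between two power laws allows only small $\lambda$, or a weak loss.

Many models used in practice lie between these extremes. Examples are gamma mixtures (Wang, 2010), multiply and completely monotone models (Chee and Wang, 2016; Giguelay and Huet, 2018; Balabdaoui and Kulagina, 2020), and mixtures of the lognormal law of Preston (1948) and Bulmer (1974). To our knowledge, the horizon has not been determined for any of them.

### 1.1 Our contributions

We replace the power law $Lx^{-\alpha}$ by the tail of a scale mixture of random variables $W$. The mixing measure is arbitrary, and the allowed error is of the same order as in Favaro and Naulet (2023). Smoothness is described by a function $w$ such that the characteristic function of $\log W$ decays like $e^{-w(r)}$, up to powers of $r$. Let $k$ be the expected number of observed species and put $N=\frac12\log k$. We prove that the horizon is
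$$\Lambda(k)=J\exp\Big\{\frac2\pi\int_0^\infty\frac{\min\{w(r),N\}}{1+r^2}\,dr\Big\},\qquad\text{where } J \text{ solves }\ \frac2\pi\int_0^\infty\frac{(N-w(r))_+}{J^2+r^2}\,dr=1 .$$
The formula gives the following orders.

| Abundances | Horizon $\Lambda(k)$ |
|---|---|
| unrestricted | $\log k$ |
| $j$-monotone, uniformly in $j$ | $\min\{j,\log k\}\log k$ |
| completely monotone, or gamma mixture | $(\log k)^2$ |
| Weibull mixture with shape $b$ | $(\log k)^{1+1/b}$ |
| lognormal mixture with log-variance $\sigma^2$ | $(\log k)^{3/4}\exp\{(2\sigma/\pi)\sqrt{\log k}\}$ |

The upper bound holds for every population in the model and needs no tail assumption. The lower bound holds between any two power laws. There, consistent estimation is possible if and only if $\lambda=o(\Lambda)$, and we determine the logarithm of the minimax risk up to constants for all $\lambda$. Moreover, $\Lambda(k)/\log k\to\infty$ if and only if $\int_1^\infty w(r)r^{-2}dr=\infty$.

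Three conclusions follow. Regular variation is not needed to go beyond $\log n$. No fixed order of monotonicity suffices to do so. Power-law bounds alone give exactly the range $\lambda=o(\log n)$, which is a precise form of the conjecture above.

**Remark 1.** Several ingredients are classical. Fitting a mixing measure by linear programming is due to Efron and Thisted (1976) and was developed by Valiant and Valiant (2016). Outer functions and innovations come from the prediction theory of Szegő, Kolmogorov, Wiener and Krein (Dym and McKean, 1976). For logarithmic integrals and quasi-analyticity, see Koosis (1988). The lower bound uses two fuzzy hypotheses (Tsybakov, 2009), moment matching (Wu and Yang, 2019), and Poisson process priors as in Favaro and Naulet (2023). Related deterministic questions of extrapolation are studied by Demanet and Townsend (2016) and Brown and Grabovsky (2024). The new step is to combine the outer function of the kernel with the information carried by the first $J$ frequency counts, in a way that makes the two bounds meet.

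### 1.2 Organization of the paper

Section 2 defines the models and the horizon. Section 3 presents the estimator, its risk bound and its optimality. Section 4 works out the examples, and Section 5 discusses the limits of the results. All proofs are in the appendices.

## 2. Mixture models for $U_{n,\lambda n}$ and preliminaries

Let $\Pi_n$ be the partition of $\{1,\dots,n\}$ induced by ties in the sample. Let $C_{n,j}$ be the number of species seen at least $j$ times, so that $C_{n,1}=K_n$. A Lévy measure is a measure $\rho$ on $(0,\infty)$ with $\int\min(1,x)\rho(dx)<\infty$, and we write $\bar\rho(x)=\rho((x,\infty))$. With $\Gamma_j\sim\mathrm{Gamma}(j,1)$, set
$$\Psi_{\rho,j}(t)=\int\mathbb P\{\mathrm{Poisson}(tx)\ge j\}\,\rho(dx)=\mathbb E\,\bar\rho(\Gamma_j/t),\qquad \Psi_\rho=\Psi_{\rho,1}.$$
Thus $\Psi_\rho(t)=\int(1-e^{-tx})\rho(dx)$ is the species accumulation curve of $\rho$.

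Fix $A\ge1$, an integer $q\ge0$, and $\delta\in(0,1/2]$.

**Definition 1 (Smooth kernels).** A *weight* is an even continuous function $w\ge0$ on $\mathbb R$ such that $w(0)=0$, $w(1)\le A$, and $t\mapsto w(\sqrt t)$ is concave. A nonempty set $\mathcal G$ of probability laws on $(0,\infty)$ is *$w$-smooth* if, for each $G\in\mathcal G$ and $W\sim G$,
$$|\mathbb E W^{a+ir}|\le A(1+|r|)^qe^{-w(r)},\qquad -\delta\le a\le1+\delta,\quad r\in\mathbb R. \tag{1}$$

The set $\mathcal G$ may be a single law, or it may contain every law that satisfies (1). Since $\mathbb EW\le A$ and $\mathbb EW^{-\delta}\le A$, Markov's inequality gives a constant $c>0$ such that
$$c\min(1,y)\le\mathbb E(1-e^{-yW})\le\mathbb E\min(1,yW)\le A\min(1,y),\qquad y>0. \tag{2}$$

**Definition 2 (Scale-mixture model).** Let $\mathcal L(\mathcal G)$ be the set of Lévy measures of the form
$$\bar\rho(x)=\int G((x/y,\infty))\,\nu(dy,dG),$$
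where $\nu$ is any measure on $(0,\infty)\times\mathcal G$ with $\int\min(1,y)\,d\nu<\infty$. Put $\omega(y)=\sqrt{(e+y)\log(e+y)}$. The model $\mathcal P(\mathcal G,L')$ consists of the distributions $p$ for which some $\rho\in\mathcal L(\mathcal G)$ satisfies
$$|\bar F_p(x)-\bar\rho(x)|\le L'\omega(\bar\rho(x))\qquad\text{for all }x>0. \tag{3}$$

If $W=1$ and $w=0$, the model contains every $p$. Every $\mathcal L(\mathcal G)$ contains all the power laws $\bar\rho(x)=Lx^{-\alpha}$ with $0<\alpha<1$. Hence each class of Favaro and Naulet (2023) lies in $\mathcal P(\mathcal G,L')$ for some $L'$.

The error in (3) also accommodates random populations. Suppose that $p_i\propto y_iW_i$, where $(y_i)$ is any summable positive sequence and the $W_i$ are independent with laws in $\mathcal G$. Since $\mathcal L(\mathcal G)$ is invariant under dilations, Lemma C.2 shows that $p\in\mathcal P(\mathcal G,L')$ with probability at least $1-4e^{1-L'/4}$ when $L'\ge8$. The same holds for a Poisson–Kingman distribution with Lévy measure in $\mathcal L(\mathcal G)$.

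**Definition 3 (Horizon and exponent).** Let $Z$ be a standard Cauchy variable. For $N>0$ and $x>0$, put $w_N=\min(w,N)$ and $v_N(x)=\mathbb E\,w_N(xZ)$. Let $J_N$ be the unique solution of $J+v_N(J)=N$, and let
$$h_N(x)=\frac{J_N}{x}\,e^{v_N(x)/x}.$$
By Lemma C.1, $h_N$ decreases continuously from $\infty$ to $0$. Given $k\ge e$ and $\lambda>0$, take $N=\frac12\log k$ and let $x^*$ solve $h_N(x^*)=1+\lambda$. Define
$$\Lambda(k)=h_N(1),\qquad \mathcal E(k,\lambda)=\min\{N,\ x^*+w(x^*)\}.$$

This $\Lambda$ is the function displayed in Section 1.1. Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $(A,q,\delta)$. In particular, they are uniform in $w$.

## 3. Estimation of $U_{n,\lambda n}$ up to the horizon

Our first result is deterministic. It states that two mixtures with similar expected frequency counts at one time have similar accumulation curves up to the horizon.

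**Theorem 1.** *Let $\mathcal G$ be $w$-smooth and let $\rho_0,\rho_1\in\mathcal L(\mathcal G)$. For all $k\ge e$ and $t,\lambda>0$, with $T=1+\lambda$,*
$$|\Psi_{\rho_1}(Tt)-\Psi_{\rho_0}(Tt)|\le Ce^{-c\mathcal E(k,\lambda)}\Big\{\Psi_{\rho_0}(Tt)+\Psi_{\rho_1}(Tt)+\frac{\sqrt k}{\log k}\sup_{j\ge1}|\Psi_{\rho_1,j}(t)-\Psi_{\rho_0,j}(t)|\Big\}.$$

Any mixture that fits the data can therefore be extrapolated. Let $\hat\rho_n$ minimize
$$\sup_{j\ge1}|C_{n,j}-\Psi_{\rho,j}(n)|$$
over $\rho\in\mathcal L(\mathcal G)$, up to an additive error of one. This is a linear program in the mixing measure. Define
$$\hat U_{n,m}=\Psi_{\hat\rho_n}(n+m)-K_n .$$
The fit $\hat\rho_n$ does not depend on $\lambda$, on $L'$, or on a tail index.

**Theorem 2.** *Let $\mathcal G$ be $w$-smooth. There are $c,C>0$, depending only on $(A,q,\delta,L')$, such that for all $p\in\mathcal P(\mathcal G,L')$, all $n,m\ge1$ and all $k\ge e$,*
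$$\mathbb E_p\min\Big\{1,\frac{(\hat U_{n,m}-U_{n,m})^2}{\max(k,\mathbb E_pK_{n+m})^2}\Big\}\le Ce^{-c\mathcal E(k,m/n)}.$$

The choice $k=\mathbb E_pK_n$ bounds the error relative to $\mathbb E_pK_{n+m}$, separately for each population. For $\lambda\ge1$, the choice $k=n$ gives a bound in the normalization of Orlitsky, Suresh and Wu (2016).

**Remark 2.** The model can be selected from the data. Given finitely many nested sets $\mathcal L(\mathcal G_1)\supset\dots\supset\mathcal L(\mathcal G_I)$, use the last one whose fit is within distance $\sqrt{K_n}\log(e+K_n)$ of the counts, or the first if there is none. Theorem 2 with $k=\mathbb E_pK_n$ then holds for every $\mathcal G_i$ whose model contains $p$. See Appendix A.3.

### 3.1 Optimality of the estimator $\hat U_{n,\lambda n}$

Fix $0<\alpha\le\alpha'<1$ and $0<L_1<L_2$. Let $\mathcal P^*$ be the set of distributions $p$ that satisfy (3) for some $\rho\in\mathcal L(\mathcal G)$ with
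$$L_1x^{-\alpha}\le\bar\rho(x)\le L_2x^{-\alpha'},\qquad 0<x<1 .$$
Define the minimax risk, over all functions $\hat U$ of $\Pi_n$, by
$$\mathcal R_{n,m}=\inf_{\hat U}\sup_{p\in\mathcal P^*}\mathbb E_p\min\Big\{1,\frac{(\hat U-U_{n,m})^2}{(\mathbb E_pK_{n+m})^2}\Big\}.$$
If $\alpha=\alpha'$ and $\lambda\ge1$, then $\mathbb E_pK_{n+m}\asymp(\lambda n)^\alpha$. The loss is then equivalent to that of Favaro and Naulet (2023), truncated at one.

A matching lower bound requires that $w$ does not understate the smoothness. We assume that at least one $G\in\mathcal G$ satisfies
$$|\mathbb EW^{\alpha+ir}|\ge A^{-1}(1+|r|)^{-q}e^{-w(r)},\qquad r\in\mathbb R. \tag{4}$$

**Theorem 3.** *Let $\mathcal G$ be $w$-smooth and assume (4). There is $L_0'=L_0'(\alpha,L_1,L_2)$ such that, for $L'\ge L_0'$, all $n\ge n_0$ and all $m=\lambda n\ge1$,*
$$c\,e^{-C\mathcal E(n^\alpha,\lambda)}\le\mathcal R_{n,m}\le Ce^{-c\mathcal E(n^\alpha,\lambda)}.$$
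*The upper bound is attained by $\hat U_{n,m}$. The constants $c,C,n_0$ depend only on $(A,q,\delta,\alpha,L_1,L_2,L')$.*

**Corollary 1.** *Under the assumptions of Theorem 3, as $n\to\infty$,*
$$\mathcal R_{n,\lambda_nn}\to0\quad\Longleftrightarrow\quad\lambda_n=o(\Lambda(n^\alpha)).$$
*For a fixed weight, $\Lambda(k)\asymp\log k$ if $\int_1^\infty w(r)r^{-2}dr<\infty$, and $\Lambda(k)/\log k\to\infty$ otherwise.*

The form of $\Lambda$ can be read as follows. On the logarithmic time scale, the accumulation curve is a convolution. The sample reveals its past with relative precision about $e^{-N}$. The term $v_N(1)$ is the logarithmic integral of prediction theory, with the spectrum of the kernel floored at this noise level. The factor $J_N$ is the order of the number of low frequency counts that can be used before their noise dominates.

## 4. Illustrations

The table of Section 1.1 follows from three computations.

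**Proposition 1.** *The following hold as $k\to\infty$, uniformly in $\lambda>0$.*

*(i) If $w(r)=\frac12\sum_{l=1}^j\log(1+r^2/l^2)$, then $\Lambda(k)\asymp\min(j,\log k)\log k$, uniformly in $j\ge1$.*

*(ii) If $w(r)=\vartheta|r|$ with $\vartheta\ge0$ fixed, then*
$$\Lambda(k)\asymp(\log k)^{1+2\vartheta/\pi},\qquad \mathcal E(k,\lambda)\asymp(1+\lambda)^{-\pi/(\pi+2\vartheta)}\log k .$$

*(iii) If $w(r)=\sigma^2r^2/2$ with $\sigma>0$ fixed, then*
$$\Lambda(k)\asymp(\log k)^{3/4}e^{(2\sigma/\pi)\sqrt{\log k}},\qquad 1+\mathcal E(k,\lambda)\asymp1+\log_+^2\frac{\Lambda(k)}{1+\lambda}.$$

### 4.1 Multiply monotone abundances

The $j$-monotone Lévy densities are the scale mixtures of the $\mathrm{Beta}(1,j)$ law (Williamson, 1956). Let $W/(j+1)$ have this law. Then $\mathbb EW^z=(j+1)^zj!/\prod_{l\le j}(l+z)$, so
$$|\mathbb EW^{a+ir}|=\mathbb EW^a\prod_{l\le j}\{1+r^2/(l+a)^2\}^{-1/2}.$$
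For $-1/2\le a\le3/2$ we have $\mathbb EW^a\asymp1$, uniformly in $j$. With $w$ as in (i), the product is at most $(1+r^2)e^{-w(r)}$, and it is at least $e^{-w(r)}$ when $a\ge0$. Hence (1) and (4) hold with constants free of $j$. Up to constants, order $j$ of monotonicity multiplies the horizon by $j$, until $j$ reaches $\log k$.

### 4.2 Completely monotone abundances and gamma mixtures

A gamma kernel of shape $b$ has $\mathbb EW^z=\Gamma(b+z)/\Gamma(b)$. A Weibull kernel of shape $b$ has $\mathbb EW^z=\Gamma(1+z/b)$. Take $\delta<b$. By Stirling's formula, (1) and (4) hold with $w(r)=\vartheta|r|$, where $\vartheta=\pi/2$ and $\vartheta=\pi/(2b)$, respectively.

By Bernstein's theorem, the exponential kernel generates all completely monotone Lévy densities. These include Fisher's log-series model and the stable and generalized gamma densities. For this class and for gamma mixtures, Theorem 3 reads
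$$c\,n^{-C/\sqrt{1+\lambda}}\le\mathcal R_{n,\lambda n}\le C\,n^{-c/\sqrt{1+\lambda}} .$$

### 4.3 Lognormal mixtures

If $\log W\sim\mathcal N(0,\sigma^2)$, then $|\mathbb EW^{a+ir}|=e^{\sigma^2(a^2-r^2)/2}$, and (iii) applies. An arbitrary population perturbed by independent lognormal effects can thus be extrapolated beyond every power of $\log k$. For fixed $\varepsilon\in(0,1)$, the risk remains polynomially small in $k$ as long as $\log\lambda\le(1-\varepsilon)(2\sigma/\pi)\sqrt{\log k}$.

## 5. Discussion

In the models considered here, the tail index affects the horizon only through the number of observed species. What moves the horizon beyond $\log n$ is quasi-analytic smoothness on the logarithmic abundance scale. The gain has a limit. Since $w(r)\le A(1+r^2)$, every weight has $\log\Lambda(k)=O(\sqrt{\log k})$, and lognormal mixtures attain this order. The much longer range of Favaro and Naulet (2023) is therefore out of reach for all these non-parametric classes.

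We determine the horizon up to a constant factor, but we do not identify the constant in the exponent of the risk. In this respect the results of Polyanskiy and Wu (2019) and Favaro and Naulet (2023) are more precise for their own models. Finding that constant for gamma and lognormal mixtures remains open. We have also not studied the discretization of the linear program or its performance on data.

## Appendix A. Upper bound for the estimator of the unseen

This appendix proves Theorems 1 and 2. For $\operatorname{Re}z>0$, define the outer function
$$O(z)=\exp\Big\{-\frac1\pi\int_{\mathbb R}\frac{z\,w_N(t)}{z^2+t^2}\,dt\Big\}.$$
It is holomorphic and has no zeros. It satisfies $O(\bar z)=\overline{O(z)}$ and $-\log|O(a+ir)|=\mathbb Ew_N(r+aZ)$. By Lemma C.1(i),
$$\max\{e^{-N},e^{-v_N(a)-w(r)}\}\le|O(a+ir)|\le e^{-v_N(a)}=O(a). \tag{A.1}$$

We use the Paley–Wiener theorem in the following form. Suppose a function is holomorphic on $\operatorname{Re}z>a_0$, with bounded $L^2$ norms on vertical lines. Then it is the Laplace transform of a function on $(0,\infty)$. Its boundary values exist almost everywhere and in $L^2$, and Fourier inversion and Plancherel's identity hold on each line $\operatorname{Re}z=a\ge a_0$.

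### A.1 An extrapolation inequality

For $\rho_0,\rho_1\in\mathcal L(\mathcal G)$ and $T\ge1$, write
$$\Delta=\sup_j|\Psi_{\rho_1,j}(1)-\Psi_{\rho_0,j}(1)|,\qquad \Sigma=\Psi_{\rho_0}(T)+\Psi_{\rho_1}(T).$$

**Proposition A.1.** *There are $N_0$ and $C_0\ge1$ such that, for all $N\ge N_0$ and $x\ge4$,*
$$|\Psi_{\rho_1}(T)-\Psi_{\rho_0}(T)|\le\max\Big\{1,\frac{h_N(1)}T\Big\}^3\Big(\frac{C_0T}{h_N(x)}\Big)^x\Sigma+C_0e^N\Delta .$$

*Proof.* We drop the subscript $N$, and put $D=v(1)$ and $\Lambda=Je^D$.

*Step 1: filters.* Let $\gamma(z)=\Gamma(1-z)/z$ and $P_j(z)=\prod_{l=1}^{j-1}(1-z/l)$. Let $\mathcal A$ be the set of functions that are holomorphic near $\{\operatorname{Re}z\ge-\delta\}$ and have at most polynomial growth on this half-plane. For $F\in\mathcal A$, define
$$\kappa_F(y)=\frac1{2\pi i}\int_{\operatorname{Re}z=1/2}F(z)\gamma(z)y^z\,dz,\qquad f_F(s)=\int\kappa_F(e^sy)\,(\rho_1-\rho_0)(dy).$$
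The function $\gamma$ decays exponentially on vertical lines. Moving the line to $-\delta$ or to $1+\delta$ contributes the term $F(0)$ or $F(1)y$, respectively. Hence $|\kappa_F(y)|\le C_F\min(1,y)$, and $f_F$ is well defined.

Since $\int_0^\infty\mathbb P(\Gamma_j\le y)y^{-z-1}dy=P_j(z)\gamma(z)$, Mellin inversion gives
$$f_{P_j}(s)=\Psi_{\rho_1,j}(e^s)-\Psi_{\rho_0,j}(e^s).$$
For $t\le1$, Poisson thinning gives $\Psi_{\rho,j}(t)=\sum_{l\ge j}\binom{l-1}{j-1}t^j(1-t)^{l-j}\Psi_{\rho,l}(1)$. The coefficients sum to one, so
$$|f_{P_j}(s)|\le\Delta,\qquad s\le0,\quad j\ge1. \tag{A.2}$$

If $S\in\mathcal A$ and $S(z)=O(1/|z|)$, then $S$ is the Laplace transform of a function $\check S$. The Plancherel identity, the Cauchy–Schwarz inequality and Fubini's theorem give
$$\|\check S\|_1\le C\|S(-\delta+i\,\cdot)\|_2,\qquad f_{SF}(s)=\int_0^\infty\check S(u)f_F(s-u)\,du. \tag{A.3}$$

Set $M=\lfloor J/3\rfloor$. By Lemma C.1(iii) we may assume $M\ge q+5$. Define
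$$Q(z)=P_M(-z)=\frac{\Gamma(M+z)}{\Gamma(M)\Gamma(1+z)},\qquad H(z)=\frac{Q(z)}{(z+2)^{q+2}\,O(z+2)}.$$
Both $H$ and $1/H$ belong to $\mathcal A$, and $|1/H|$ decays at least like $|z|^{-2}$. Let $b$ be the inverse Laplace transform of $1/H$. By (A.3),
$$\Psi_{\rho_1}(T)-\Psi_{\rho_0}(T)=\int_0^\infty b(u)\,f_H(\log T-u)\,du. \tag{A.4}$$
We bound $f_H$ by the data at negative times, and by smoothness at positive times.

*Step 2: negative times.* Newton interpolation at $1,\dots,M-1$ gives
$$H=\sum_{j=1}^{M-1}\beta_jP_j+SP_M,\qquad \beta_j=\sum_{l=0}^{j-1}(-1)^l\binom{j-1}lH(l+1),$$
where $S\in\mathcal A$ decays at least like $1/|z|$. For $1\le l<M$ we have $Q(l)=\binom{M-1+l}{l}\le4^M$ and $l+2\le J$. Therefore $\sum_j|\beta_j|\le8^Me^{v(J)}$.

On the line $z=-\delta+ir$ we have $|Q|\le|P_M|$, and each factor of $P_M$ has modulus at least one. Thus
$$|H/P_M|\le e^N|z+2|^{-2},\qquad |P_j/P_M|\le(1+r^2/M^2)^{-1/2}\quad(j<M).$$
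By (A.3), $\|\check S\|_1\le C(e^N+\sqrt M\,8^Me^{v(J)})$. Now $\sqrt M\,8^M\le e^{3M}\le e^J$ and $J+v(J)=N$. With (A.2) and (A.3), this yields
$$|f_H(s)|\le Ce^N\Delta,\qquad s\le0. \tag{A.5}$$

*Step 3: positive times.* Let $W\sim G\in\mathcal G$ and $g(z)=\mathbb EW^z$. Then
$$\mathbb E\kappa_H(yW)=\frac1{2\pi i}\int_{\operatorname{Re}z=1/2}H(z)g(z)\gamma(z)y^z\,dz .$$
Let $z=a+ir$ with $a\in\{-\delta,1+\delta\}$. Since $v(x)/x$ is nonincreasing, (1) and (A.1) give
$$|g(z)/O(z+2)|\le A(1+|r|)^qe^{(a+2)D}.$$
By Stirling's formula and $\delta\le1/2$,
$$|Q(z)\gamma(z)|\le\frac{\Gamma(M+a)}{\Gamma(M)}\Big|\frac{\Gamma(1-z)}{z\,\Gamma(1+z)}\Big|\le CJ^a .$$
So $|Hg\gamma|\le Ce^{2D}\Lambda^a/(1+r^2)$ on both lines. Also $H(0)\le e^{2D}$ and $H(1)g(1)\le Ae^{2D}\Lambda$. Move the line to the left if $\Lambda y\ge1$, and to the right otherwise. We obtain
$$|\mathbb E\kappa_H(yW)|\le Ce^{2D}\min(1,\Lambda y).$$
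For $0\le u\le\log T$ we have $\min(1,\Lambda Te^{-u}y)\le\max(T,\Lambda)e^{-u}\min(1,Ty)$. Integrating against the two mixing measures and using (2),
$$|f_H(\log T-u)|\le Ce^{2D}\max(T,\Lambda)\,e^{-u}\,\Sigma,\qquad0\le u\le\log T. \tag{A.6}$$

*Step 4: the function $b$.* Let $a\ge-\delta$ and $a'=a+q+4$. Using the first $q+4$ factors of $Q$,
$$|Q(a+ir)|\ge Q(a)(1+r^2/a'^2)^{(q+4)/2}.$$
Also $|a+2+ir|\le a'(1+r^2/a'^2)^{1/2}$. Laplace inversion on $\operatorname{Re}z=a$ and (A.1) give
$$|b(u)|\le a'^{\,q+3}e^{au-v(a+2)}/Q(a).$$
The choices $a=-\delta$ and $a=1$ give $|b(u)|\le C\min\{(e^u/M)^{-\delta},e^u/M\}$, so $\|b\|_1\le C$. For $a=x-2\ge2$, Jensen's inequality gives $Q(a)\ge M^a/\Gamma(1+a)$. Hence
$$|b(u)|\le C^xx^xJ^{2-x}e^{-v(x)}e^{(x-2)u}=C^xJ^2h(x)^{-x}e^{(x-2)u}.$$

By (A.5), the range $u>\log T$ in (A.4) contributes at most $Ce^N\Delta$. By (A.6), the range $u\le\log T$ contributes at most $C^x\Lambda^2\max(T,\Lambda)h(x)^{-x}T^{x-3}\Sigma$. ∎

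### A.2 Proof of Theorem 1

By dilation we may take $t=1$. Write $\mathcal E=\mathcal E(k,\lambda)$ and $N=\frac12\log k$. The claim is trivial for bounded $\mathcal E$, so we assume that $\mathcal E$, and hence $N$, exceeds a large constant.

Let $R\ge2$ be a constant to be fixed below, and put $\eta=1/(128R)$. Let $x_1\le x^*$ solve $x_1+w(x_1)=\mathcal E/4$. We apply Proposition A.1 at level $N'$ and at the point $x$, where
$$N'=N-\eta\mathcal E-\log N\ge N/2,\qquad x=x_1/R\ge4 .$$

We have $h_N(x_1)\ge T$, and $w_N=w$ on $[0,x_1]$. Since $w(r)/r^2$ is nonincreasing, Lemma C.1(ii) gives
$$x\log\frac{h_N(x)}T\ge x\log R+\frac x4\int_{x_1/2}^{x_1}\frac{w(r)}{r^2}\,dr\ge x\log R+\frac{w(x_1)}{8R}.$$
By Lemma C.1(iii),
$$x\log\frac{h_N(x)}{h_{N'}(x)}\le(N-N')\Big\{\frac x{J_{N'}}+\mathbb P(w(xZ)>N')\Big\}.$$
The quantity in braces is at most $2$, because $x+w(x)\le N'/2$ implies $x\le J_{N'}$. It is also at most $C_1x/\sqrt N$ with $C_1=C_1(A)$, because $J_{N'}\ge c\sqrt N$ and $w(r)\le A(1+r^2)$. The right side is therefore at most $2\eta\mathcal E+C_1x$. Taking $R=C_0e^{C_1+1}$, we get
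$$x\log\frac{h_{N'}(x)}{C_0T}\ge\frac{x_1+w(x_1)}{8R}-2\eta\mathcal E=2\eta\mathcal E .$$

Next, $1\le h_N(x^*)\le(N/x^*)e^{N/x^*}$ forces $x^*\le2N$, and so $x^*\le2\mathcal E$. On $[1,x^*]$ we have $w_N(r)\le\min(Ar^2,\mathcal E)$. Lemma C.1 then gives
$$\log\frac{h_{N'}(1)}T\le\log\frac{h_N(1)}{h_N(x^*)}\le\log(2\mathcal E)+4\sqrt{A\mathcal E}.$$
For large $\mathcal E$, the coefficient of $\Sigma$ in Proposition A.1 is thus at most $e^{-\eta\mathcal E}$. The coefficient of $\Delta$ is $C_0e^{N'}=2C_0e^{-\eta\mathcal E}\sqrt k/\log k$. ∎

### A.3 Proof of Theorem 2

Here the constants may also depend on $L'$. Let $\rho$ satisfy (3), and let $t\ge1$ be an integer. The total variation distance between $\mathrm{Binomial}(t,p_i)$ and $\mathrm{Poisson}(tp_i)$ is at most $p_i$ (Barbour and Hall, 1984). Hence $|\mathbb E_pC_{t,j}-\mathbb E\bar F_p(\Gamma_j/t)|\le1$. Since $\omega$ is concave and increasing, (3) and Jensen's inequality give
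$$\sup_j|\mathbb E_pC_{t,j}-\Psi_{\rho,j}(t)|\le1+L'\omega(\Psi_\rho(t)). \tag{A.7}$$
The case $j=1$ shows that $\Psi_\rho(t)\le C\,\mathbb E_pK_t$.

Multinomial counts are negatively associated (Dubhashi and Ranjan, 1998). Consequently, the moment generating function of $C_{t,j}$ is bounded by that of a sum of independent indicators with the same means. Lemma C.2 with $b=8$ and (A.7) show that, with probability at least $1-4/k$,
$$\sup_j|C_{t,j}-\Psi_{\rho,j}(t)|\le C\omega(\max(k,\mathbb E_pK_t)). \tag{A.8}$$

Put $B=\max(k,\mathbb E_pK_{n+m})$, and note that $\omega(B)\le CB\sqrt{\log k/k}$. Suppose that (A.8) holds for $t=n$ and for $t=n+m$. By the definition of $\hat\rho_n$,
$$\frac{\sqrt k}{\log k}\sup_j|\Psi_{\hat\rho_n,j}(n)-\Psi_{\rho,j}(n)|\le CB. \tag{A.9}$$
By Theorem 1, the difference $d=|\Psi_{\hat\rho_n}(n+m)-\Psi_\rho(n+m)|$ satisfies $d\le Ce^{-c\mathcal E}(d+B)$. The loss is at most one, so we may assume $Ce^{-c\mathcal E}\le1/2$. Then
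$$|\hat U_{n,m}-U_{n,m}|\le d+|\Psi_\rho(n+m)-K_{n+m}|\le CB\big(e^{-c\mathcal E}+\sqrt{\log k/k}\big).$$
The exceptional event has probability at most $8/k$. Since $\mathcal E\le\frac12\log k$, the theorem follows. ∎

For Remark 2, take $k=\mathbb E_pK_n$, which we may assume large. On the same event, $k/2\le K_n\le2k$, and every model that contains $p$ passes the test. The selected fit therefore lies in the corresponding set $\mathcal L(\mathcal G_i)$ and satisfies (A.9). The proof uses nothing else about $\hat\rho_n$.

## Appendix B. Minimax lower bound for the unseen

This appendix proves Theorem 3. For $p\in\mathcal P^*$, (A.7) gives $\mathbb E_pK_n\ge c\Psi_\rho(n)\ge cn^\alpha$. The upper bound is therefore Theorem 2 with $k=n^\alpha$.

For the lower bound, let $N=\frac\alpha2\log n$ and drop the subscript $N$. Put $T=1+\lambda$ and $\mathcal E=\mathcal E(n^\alpha,\lambda)$. Constants may now also depend on $(\alpha,L_1,L_2)$, and $n$ is large.

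### B.1 Construction of the two priors

Let $M=\lceil J\rceil$ and $y_0=M/100$, so that $1\le y_0\le N$ and $M+v(M)\ge N$. For $\operatorname{Re}z>0$, define
$$V(z)=\frac{O(z)}{(1+z)^{q+2}}\prod_{l=1}^M\frac{l-\alpha-z}{l-\alpha+z}.$$
The product has modulus at most one, with equality on the imaginary axis. Hence $|V(ir)|=e^{-w_N(r)}|1+ir|^{-q-2}$ almost everywhere. Let $g(z)=\mathbb EW^z$ for the kernel $G$ in (4). Define the real functions
$$\xi(y)=\frac1{2\pi}\int_{\mathbb R}V(ir)\Big(\frac{y_0}y\Big)^{ir}dr,\qquad \tilde\xi(y)=\frac1{2\pi}\int_{\{w\le N\}}V(ir)\Big(\frac{y_0}y\Big)^{ir}dr,$$
$$\phi(y)=\frac1{2\pi}\int_{\{w\le N\}}\frac{V(ir)}{g(\alpha+ir)}\Big(\frac{y_0}y\Big)^{ir}dr .$$
Then $|\xi|\le1/2$, $|\tilde\xi|\le1/2$ and $|\xi-\tilde\xi|\le e^{-N}$. By (4), $|\phi|\le C$. The Paley–Wiener theorem gives
$$\xi(y)=0\ \text{ for }y\ge y_0,\qquad\int_0^\infty y^{z-1}\xi(y)\,dy=y_0^zV(z)\ \text{ for }\operatorname{Re}z>0. \tag{B.1}$$

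Let $L=(L_1+L_2)/2$, let $\varepsilon\in(0,1)$ be a small constant, and let $\tau\ge1$ be chosen later. Set
$$\rho_\pm(dx)=\alpha Lx^{-1-\alpha}\{1\pm\varepsilon\tilde\xi(2n\tau x)\}\,dx .$$
Mixing $G$ against $y^{-1-z}dy$ produces $g(z)x^{-1-z}dx$. So $\rho_\pm$ is the mixture of $G$ against
$$\alpha Ly^{-1-\alpha}\{1/g(\alpha)\pm\varepsilon\phi(2n\tau y)\}\,dy .$$
This measure is positive for small $\varepsilon$, and hence $\rho_\pm\in\mathcal L(\mathcal G)$.

Fix $i_0$ with $\sum_{i>i_0}(L/i)^{1/\alpha}<1$. Let $p^0$ have the masses $(L/i)^{1/\alpha}$ for $i>i_0$, and one more mass that brings the total to one. Then $|\bar F_{p^0}(x)-Lx^{-\alpha}|\le i_0+2$, so $p^0\in\mathcal P^*$ if $L'\ge i_0+2$.

Put $x_n=y_0/(2n)$. Collect the masses of $p^0$ that exceed $x_n$, together with the points of a Poisson process with intensity $\rho_\pm$ on $(0,x_n]$. Divide them all by their sum $S$ to obtain a random distribution $p$. Let $\mathbb Q_\pm$ be the joint law of this construction and of a sample from $p$.

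### B.2 Separation of the accumulation curves

Define $d(s)=\int_0^\infty(1-e^{-y})y^{-1-\alpha}\xi(ye^{-s})\,dy$. With $\gamma$ as in Appendix A, we have $|d|\le\gamma(\alpha)$ and
$$\Psi_{\rho_+}(n+m)-\Psi_{\rho_-}(n+m)=2\varepsilon\alpha L(n+m)^\alpha\Big\{d\Big(\log\frac T{2\tau}\Big)+r_n\Big\},\qquad|r_n|\le\gamma(\alpha)e^{-N}. \tag{B.2}$$
Let $x_0=\max(1,x^*)$ and $\mathcal E_0=x_0+w(x_0)$.

**Proposition B.1.** *There are $c_1,C_1>0$ such that, if $\mathcal E_0\le c_1N$, then $|d(s)|\ge e^{-C_1\mathcal E_0}$ for some $s\le\log(T/2)$.*

*Proof.* By Fubini's theorem, $d(s)=\frac1{2\pi}\int Y(ir)e^{irs}dr$, where
$$Y(z)=y_0^zV(z)\gamma(\alpha+z)=\frac{\Gamma(M+1-\alpha-z)}{\prod_{l=1}^M(l-\alpha+z)}\cdot\frac{y_0^z\,O(z)}{(\alpha+z)(1+z)^{q+2}}.$$
This function is holomorphic on $0<\operatorname{Re}z<M+1-\alpha$. For $0<a\le M$, (A.1) gives
$$|Y(a+ir)|\le Y(a)\,\frac{(1+a)^2}{(1+a)^2+r^2}.$$
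We may therefore move the line of integration, using dominated convergence at $a=0$. This gives $|d(s)|\le\frac12(1+a)Y(a)e^{as}$ for $0<a\le M$. Fourier inversion then gives $\int d(s)e^{-as}ds=Y(a)$ for $0<a<M$.

For $1\le a\le M/2$, Stirling's formula shows that $\log Y(a)$ is within $Ca$ of $a\log(a/M)-v(a)$, and hence within $Ca$ of $-a\log h(a)$. Put $s_0=\log(h(x_0)/2)\le\log(T/2)$ and $Y_0(a)=Y(a)e^{as_0}$. Then
$$\Big|\log Y_0(a)-a\log\frac{h(x_0)}{h(a)}\Big|\le C_2a,\qquad1\le a\le M/2. \tag{B.3}$$

Take $R=e^{C_2}(1+\gamma(\alpha))$, $x=Rx_0$ and $c_1=1/(128R^2)$. Then $8x+w(8x)\le64R^2\mathcal E_0\le N/2$, so $4x\le M/2$ by Lemma C.1(iii). Lemma C.1(ii) gives
$$\frac{h(x_0)}{h(x)}\ge R,\qquad\log\frac{h(x_0)}{h(4x)}\le\log(4R)+\frac{8R\,w(x_0)}{x_0}.$$
By (B.3), $Y_0(x)\ge1+\gamma(\alpha)$ and $Y_0(4x)\le e^{C\mathcal E_0}$.

Let $\bar d=\sup_{s\le s_0}|d(s)|$. For $s\le s_0$, the geometric mean of the bound $\bar d$ and the bound with $a=4x$ gives
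$$|d(s)|\le\{4x\,\bar d\,Y_0(4x)\}^{1/2}e^{2x(s-s_0)}.$$
Consequently,
$$1+\gamma(\alpha)\le Y_0(x)=\int d(s)e^{-x(s-s_0)}ds\le\frac{\{4x\,\bar d\,Y_0(4x)\}^{1/2}}x+\gamma(\alpha).$$
Thus $\bar d\ge1/(4Y_0(4x))$. Since $\mathcal E_0\ge1$, the claim follows. ∎

### B.3 The priors charge the class

Let $\beta=\min(\alpha,1-\alpha)/3$.

**Proposition B.2.** *If $\varepsilon$ is small and $L'\ge L_0'$, then the following hold together with $\mathbb Q_\pm$-probability at least $7/8$, for every $\tau\ge1$ and $m\ge1$:*
$$p\in\mathcal P^*,\qquad\mathbb E_pK_{n+m}\le C(n+m)^\alpha,\qquad|K_{n+m}-\Psi_{\rho_\pm}(n+m)|\le(n+m)^\alpha n^{-\beta}.$$

*Proof.* The removed masses and the mean of the added masses both sum to at most $Cx_n^{1-\alpha}$. So $\mathbb E|S-1|\le Cx_n^{1-\alpha}$, and $|S-1|\le n^{-(1-\alpha)/2}$ with probability tending to one.

Let $\Xi(x)$ count the unnormalized masses above $x$, and put $x'=\max(x,x_n)$. By (B.1), $|\tilde\xi(2n\tau\,\cdot)|\le e^{-N}=n^{-\alpha/2}$ on $[x_n,\infty)$. Since $x'\ge1/(2n)$,
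$$|\mathbb E\Xi(x)-\bar\rho_\pm(x)|=|\bar F_{p^0}(x')-\bar\rho_\pm(x')|\le i_0+2+Ln^{-\alpha/2}x'^{-\alpha}\le C\omega(\bar\rho_\pm(x)).$$
Apply Lemma C.2 with $k=e$ and a large fixed $b$. It gives $L_0'\ge i_0+2$ such that $|\Xi-\bar\rho_\pm|\le L_0'\omega(\bar\rho_\pm)$ everywhere, with probability at least $15/16$.

Now $\bar F_p(x)=\Xi(Sx)$, so (3) holds with constant $L_0'$ and $\bar\rho(x)=\bar\rho_\pm(Sx)$. This tail lies between $L_1x^{-\alpha}$ and $L_2x^{-\alpha}$ when $\varepsilon$ and $|S-1|$ are small. Hence $p\in\mathcal P^*$, and the second assertion follows from (A.7).

By (A.8) with $k=n^\alpha$, with conditional probability at least $1-4n^{-\alpha}$,
$$|K_{n+m}-\Psi_{\rho_\pm}((n+m)/S)|\le C\omega((n+m)^\alpha).$$
Concavity and monotonicity give $|\Psi_\rho(t/S)-\Psi_\rho(t)|\le|1/S-1|\Psi_\rho(t)$ for every Lévy measure $\rho$. The third assertion follows. ∎

### B.4 Bounding the distance between the hypotheses

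**Proposition B.3.** *If $\varepsilon$ is small, then for every $\tau\ge1$ the laws of $\Pi_n$ under $\mathbb Q_+$ and $\mathbb Q_-$ are within total variation distance $1/4$.*

*Proof.* Let each species arrive according to a Poisson process whose rate is its unnormalized mass. The successive arrivals form a sample from $p$. With probability tending to one, at least $n$ of them occur by time $2n$. Given the counts at that time, their order is uniformly random.

The counts of the deterministic species are independent of the other counts and have the same law under both priors. It therefore suffices to compare the numbers of random species seen exactly $j$ times, $j\ge1$. By the marking theorem, these are independent Poisson variables with means
$$\mu_j^\pm=\alpha L(2n)^\alpha\{m_j\pm\varepsilon(b_j+e_j)\},$$
where $|e_j|\le e^{-N}m_j$ and
$$m_j=\int_0^{y_0}\frac{e^{-y}y^{j-1-\alpha}}{j!}\,dy,\qquad b_j=\int_0^{y_0}\frac{e^{-y}y^{j-1-\alpha}}{j!}\,\xi(\tau y)\,dy .$$

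By (B.1), $\int_0^{y_0}y^{l-1-\alpha}\xi(\tau y)\,dy=(y_0/\tau)^{l-\alpha}V(l-\alpha)$ for integers $l\ge1$. This vanishes for $l\le M$. For $l>M$ its modulus is at most $y_0^{l-\alpha}e^{-v(M)}$. Since $M+v(M)\ge N$, in all cases it is at most $y_0^{-\alpha}(e^2y_0)^le^{-N-M}$. Expanding $e^{-y}$ in $b_j$, and bounding it below in $m_j$, gives
$$|b_j|\le y_0^{-\alpha}e^{-N-M+e^2y_0}\frac{(e^2y_0)^j}{j!},\qquad m_j\ge\frac{e^{-y_0}y_0^{j-\alpha}}{j\cdot j!}.$$
As $M=100y_0$,
$$\sum_j\frac{b_j^2}{m_j}\le\exp\{-2N-2M+(1+2e^2+2e^4)y_0\}\le e^{-2N}.$$
Also $\sum_jm_j\le\gamma(\alpha)$. By the Hellinger bound, the squared total variation distance between the two Poisson sequences is at most
$$\sum_j\frac{(\mu_j^+-\mu_j^-)^2}{\mu_j^++\mu_j^-}\le C\varepsilon^2n^\alpha e^{-2N}=C\varepsilon^2 .\qquad∎$$

### B.5 Conclusion of the proof of Theorem 3

Fix $\varepsilon$ as above. Choose $c_0\in(0,1)$ such that $2c_0\le c_1$ and $e^{-2C_1c_0N}\ge n^{-\beta/2}$.

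Suppose first that $\mathcal E\le c_0N$. Then $\mathcal E_0\le\mathcal E+1+A\le2c_0N$. By Proposition B.1 and (B.2), we can choose $\tau\ge1$ so that
$$\Delta_n:=\tfrac12|\Psi_{\rho_+}(n+m)-\Psi_{\rho_-}(n+m)|\ge c\,e^{-C_1\mathcal E_0}(n+m)^\alpha\ge2(n+m)^\alpha n^{-\beta}.$$
For any estimator $\hat U$, the two events $\{|\hat U+K_n-\Psi_{\rho_\pm}(n+m)|<\Delta_n\}$ are disjoint and are determined by $\Pi_n$. By Proposition B.3, one of them fails with probability at least $3/8$ under its own prior. By Proposition B.2, under that prior and with probability at least $1/4$,
$$p\in\mathcal P^*\qquad\text{and}\qquad|\hat U-U_{n,m}|\ge\Delta_n/2\ge c\,e^{-C_1\mathcal E_0}\,\mathbb E_pK_{n+m}.$$
Hence $\mathcal R_{n,m}\ge ce^{-2C_1\mathcal E}$.

Suppose next that $\mathcal E>c_0N$. Then $x^*\ge1$, so $T\le h(1)\le Ne^N$ and $n+m\le e^{CN}$. Take $p=p^0$ and condition on the first $n+m-1$ draws, which determine $\hat U$. With probability bounded away from zero, $X_1$ is the species of mass $(L/(i_0+1))^{1/\alpha}$. On this event the last draw is new, and is old, each with conditional probability at least $(L/(i_0+n+m))^{1/\alpha}$. In one of the two cases $|\hat U-U_{n,m}|\ge1/2$. Therefore
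$$\mathcal R_{n,m}\ge c(n+m)^{-2-1/\alpha}\ge ce^{-CN}\ge ce^{-C\mathcal E/c_0}.\qquad∎$$

## Appendix C. Auxiliary results

### C.1 Properties of weights

Let $f$ be $w$ or $w_N$. Then $f(\sqrt{\cdot})$ is nonnegative and concave, and it vanishes at zero. It is therefore nondecreasing and subadditive, and $f(r)/r^2$ is nonincreasing on $(0,\infty)$. In particular, $w(r)\le A\max(1,r^2)$ and
$$\min(1,t^2)f(x)\le f(tx)\le\max(1,t^2)f(x). \tag{C.1}$$

**Lemma C.1.** *(i) For $x>0$ and $r\in\mathbb R$, $\ v_N(x)\le\mathbb Ew_N(r+xZ)\le v_N(x)+w(r)$.*

*(ii) For $0<x<x'$,*
$$\frac14\int_x^{x'}\frac{w_N(r)}{r^2}\,dr\le\frac{v_N(x)}x-\frac{v_N(x')}{x'}=\log\frac{x\,h_N(x)}{x'h_N(x')}\le2\int_x^{x'}\frac{w_N(r)}{r^2}\,dr .$$

*(iii) If $x+w(x)\le N/2$, then $x\le J_N$. In particular, $c\sqrt N\le J_N\le N$ for $N\ge2+2A$. If $N'\le N$, then $0\le J_N-J_{N'}\le N-N'$.*

*Proof.* (i) The Cauchy law is symmetric and unimodal, so $|r+xZ|$ is stochastically larger than $|xZ|$. This gives the first inequality. The second follows from symmetry and
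$$\tfrac12\{w_N(r+u)+w_N(r-u)\}\le w_N\big(\sqrt{r^2+u^2}\big)\le w_N(r)+w_N(u).$$

(ii) Differentiating $v_N(x)/x=\pi^{-1}\int w_N(r)(x^2+r^2)^{-1}dr$ gives
$$-\frac d{dx}\frac{v_N(x)}x=\frac2{\pi x^2}\int_{\mathbb R}\frac{w_N(xt)}{(1+t^2)^2}\,dt .$$
Now use (C.1), together with $\int t^2(1+t^2)^{-3}dt=\pi/8$ and $\int(1+t^2)^{-1}dt=\pi$.

(iii) Since $\mathbb P(|Z|>1)=1/2$, we have $v_N(x)\le w(x)+N/2$, which proves the first claim. The claim applies to $x=\sqrt{N/(2+2A)}$. The identity $J_N=\mathbb E(N-w(J_NZ))_+$ shows that $J_N$ is nondecreasing in $N$. Hence $v_N(J_N)\ge v_{N'}(J_{N'})$, which is the last inequality. ∎

### C.2 Uniform deviations of counting processes

**Lemma C.2.** *Let $\Xi$ be a nonnegative nonincreasing process indexed by a subset of $\mathbb R$, with finite mean $\mu$. Suppose that $\mathbb Ee^{t\Xi(x)}\le\exp\{\mu(x)(e^t-1)\}$ for all $x$ and all real $t$. Then, for $k\ge e$ and $b\ge8$, with probability at least $1-4k^{1-b/4}$,*
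$$|\Xi(x)-\mu(x)|\le b\sqrt{(k+\mu(x))\log(k+\mu(x))}\qquad\text{for all }x.$$

*Proof.* Fix an integer $l\ge0$, and put $y=k+l$ and $t=(b-1)\sqrt{y\log y}$. Suppose that $l\le\mu(x)<l+1$. By Chernoff's bound, each of the events $\{\Xi(x)>l+1+t\}$ and $\{\Xi(x)<l-t\}$ has probability at most
$$\exp\{-t^2/(2y+2t)\}\le y^{-b/4}.$$
Both families of events are monotone in $x$, so the same bound holds for their unions over such $x$. Finally, $2\sum_{l\ge0}(k+l)^{-b/4}\le4k^{1-b/4}$. ∎

### C.3 Proof of Corollary 1

By Theorem 3, the risk tends to zero if and only if $\mathcal E\to\infty$, that is, if and only if $x^*\to\infty$. If $x^*<1$, then $\Lambda<1+\lambda$. Otherwise, Lemma C.1(ii) gives
$$\log x^*\le\log\frac{\Lambda}{1+\lambda}\le\log x^*+2Ax^*.$$
Since $\Lambda\ge J_N\to\infty$, the first claim follows.

Next, $h_N(J_N)=e^{N/J_N-1}\ge N/J_N$. For large $N$, Lemma C.1 therefore gives
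$$N\exp\Big\{\frac14\int_1^{J_N}\frac{w_N(r)}{r^2}\,dr\Big\}\le\Lambda(k)\le Ne^{\mathbb Ew(Z)}.$$
The second claim follows by monotone convergence. ∎

### C.4 Proof of Proposition 1

We start with (ii). Lemma C.1(iii) gives $J_N\asymp N$. For $0<x\le2N$,
$$\frac{v_N(x)}x=\mathbb E\min(\vartheta|Z|,N/x)=\frac{2\vartheta}\pi\log\frac Nx+O(1).$$
So $h_N(x)\asymp(N/x)^{1+2\vartheta/\pi}$ in this range. The range contains $x^*$, as shown in Appendix A.2, and both claims follow.

For (i), write $w^{(j)}$ for the weight. Comparing the sum with an integral gives
$$w^{(j)}(r)\le j\psi(|r|/j)\le\pi|r|/2,\qquad\psi(u)=\tfrac12\log(1+u^2)+u\arctan(1/u).$$
Thus $J_N\asymp N$ and $v_N(1)\le\log N+O(1)$. Also
$$v_N(1)\le\mathbb Ew^{(j)}(Z)=\sum_{l\le j}\log(1+1/l)=\log(j+1).$$
Conversely, with $j'=\min(j,\lfloor N\rfloor)$,
$$v_N(1)\ge\log(j'+1)-\mathbb E\big(w^{(j')}(Z)-j'\big)_+\ge\log(j'+1)-\frac2\pi\int_0^\infty\frac{(\psi(u)-1)_+}{u^2}\,du .$$
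The last integral is finite, so $e^{v_N(1)}\asymp\min(j,N)$.

For (iii), put $r_N=\sqrt{2N}/\sigma$. Direct integration gives
$$v_N(1)=\frac{\sigma^2}\pi(r_N-\arctan r_N)+\frac{2N}\pi\arctan\frac1{r_N}=\frac{2\sigma}\pi\sqrt{\log k}+O(1).$$
Since $\int_0^{r_N}(N-w)=2Nr_N/3$, the equation for $J_N$ gives
$$J_N^2\le\frac{4Nr_N}{3\pi}\le J_N^2+r_N^2 .$$
Hence $J_N\asymp N^{3/4}$, which proves the formula for $\Lambda$.

If $1\le x^*\le r_N$, then $\mathcal E\asymp x^{*2}$, and Lemma C.1(ii) gives $\log(\Lambda/(1+\lambda))\asymp x^*-1$. If $x^*>r_N$, then $\mathcal E=N$ and $c\sqrt N\le\log(\Lambda/(1+\lambda))\le\log\Lambda\le C\sqrt N$. If $x^*<1$, both sides of the claim are of order one. ∎
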